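\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\HH}{{\mathbb H}}
\newcommand{\ii}{\sqrt{-1}\,}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Proof}{\noindent{\bf Proof:} }
\newcommand{\Endproof}{\ \rule{5pt}{5pt}\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Lagrangian fibrations on HKT manifolds\\[2mm]
and hyperk\"ahler rotation}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

{\small \hspace{0.08\linewidth}
\begin{minipage}[t]{0.82\linewidth}
{\bf Abstract}\\
An $SL(n,\HH)$-manifold is a hypercomplex manifold carrying a
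holomorphic volume form parallel for the Obata connection.
Soldatenkov and Verbitsky showed that if such a manifold is compact
and has an HKT metric, then each of its smooth holomorphic Lagrangian
fibrations has a K\"ahler base. We give an elementary proof.
The fibration is holomorphic for $I$, but we compute with the Hodge
types of $J$. The K\"ahler metric is an average of the HKT metric
along the fibers. It is smooth and positive by its definition, and
its Hermitian form is closed for reasons of type.
\end{minipage}
}

\tableofcontents

\section{Introduction}

\subsection{HKT metrics and the base of a Lagrangian fibration}

Three integrable complex structures $I,J,K$ with $IJ=-JI=K$ make a
manifold $M$ {\bf hypercomplex}. On such a manifold the place of
K\"ahler metrics is taken by the HKT (``hyperk\"ahler with torsion'')
metrics of Howe and Papadopoulos (\cite{HP}, \cite{GP}); the
definitions are recalled in Section \ref{sec_prelim}. These metrics
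need not exist, as Fino and Grantcharov discovered on nilmanifolds
(\cite{FG}).

A geometric obstruction to their existence was found by Soldatenkov
and Verbitsky. The main theorem of \cite{SV} says that the base of a
smooth holomorphic Lagrangian fibration $\phi\colon(M,I)\to X$ is
K\"ahler whenever $M$ is a compact $SL(n,\HH)$-manifold with an HKT
metric. The purpose of this note is to give a simpler proof of that
statement (Theorem \ref{thm_main}).

\subsection{Calibrations and hyperk\"ahler rotation}

The proof in \cite{SV}, which is the only earlier one known to us,
pushes forward $\omega_I\wedge\Psi$. Here $\omega_I$ is the Hermitian
form of the HKT metric and $\Psi$ is the holomorphic Lagrangian
calibration of Grantcharov and Verbitsky (\cite{GV}). To see that this
product is closed, one uses the $SU(2)$-weight decomposition of
differential forms, the description of HKT metrics by weights from
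\cite{V1}, and the Clebsch--Gordan formula. Closedness can also be
deduced from the theory of the quaternionic Dolbeault complex
(\cite{V3}, \cite{GV}). The push-forward is then bounded from below
as a current, using the positivity of $\Psi$ and an auxiliary metric
on $X$. Finally, this current is shown to be smooth.

We replace $\Psi$ by a holomorphic volume form $\Phi$ of $(M,J)$.
Such a form is annihilated by multiplication with $(1,0)$-forms and by
contraction with $(0,1)$-vectors. The first property makes
$\omega_I\wedge\Phi$ closed. The second computes its push-forward:
the fibers are totally real in $(M,J)$, so every tangent vector of $X$
has a lift of type $(0,1)$, and contracting $\omega_I\wedge\Phi$ with
two such lifts leaves a single term. Its real part is visibly a
positive Hermitian form. Thus the proof needs no representation theory,
no positivity of forms of higher degree, and no currents. It takes for
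granted only the Obata connection, which is part of the hypothesis,
and integration along fibers.

The idea of obtaining the K\"ahler form by a push-forward belongs to
\cite{SV}, and we arrive at the same form up to a constant
(Remark \ref{rem_same}). Passing from $I$ to $J$ is the classical
{\bf hyperk\"ahler rotation}, which turns holomorphic Lagrangian
submanifolds into special Lagrangian ones (see \cite{HL}, \cite{Hi}).
In fact, $\Psi$ was constructed in \cite{GV} as the $(n,n)$-part of
$\Re\Phi$ with respect to $I$. Our contribution is to observe that
if this projection is omitted and the lifts of type $(0,1)$ are used,
then closedness and positivity both become immediate.

\section{Preliminaries}
\label{sec_prelim}

This section fixes the notation and recalls two known facts, with
their proofs.

\subsection{Hypercomplex manifolds and HKT metrics}

Let $(M,I,J,K)$ be a connected hypercomplex manifold of real dimension
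$4n$. We write $\nabla$ for its {\bf Obata connection}, the only
connection without torsion for which $I,J,K$ are parallel (\cite{Ob}).
For an endomorphism $A$ of $TM$ and a form $\alpha$, put
$A^*\alpha=\alpha(A\,\cdot,\dots,A\,\cdot)$. The parallel automorphism
$q=1+K$ satisfies $qI=Jq$ and $Iq=-qJ$. In particular, it maps
$T^{1,0}_IM$ onto $T^{1,0}_JM$.

A Riemannian metric $g$ invariant under $I,J,K$ has three Hermitian
forms $\omega_L=g(L\,\cdot,\cdot)$, $L=I,J,K$, and
$\Omega_I=\omega_J+\ii\omega_K$ has type $(2,0)$ on $(M,I)$. One says
that $g$ is {\bf HKT} when $\partial\Omega_I=0$. This condition is known
to be symmetric in $I,J,K$ (\cite[Proposition 2]{GP}). We need the
symmetry in the following form.

\begin{lemma}\label{lem_HKT}
If $g$ is HKT, then $d\omega_I$ has type $(2,1)+(1,2)$ on $(M,J)$.
\end{lemma}

\Proof
Let $u,v,w\in T^{1,0}_IM$, so that $Ku,Kv,Kw\in T^{0,1}_IM$. The form
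$d\omega_J=\Re d\Omega_I$ has type $(2,1)+(1,2)$ on $(M,I)$, hence it
vanishes on both triples. Since $\nabla$ has no torsion,
$q^*\omega_I=-2\omega_J$ and $K^*\omega_J=-\omega_J$, we get
\begin{align*}
d\omega_I(qu,qv,qw)
&=\sum_{\rm cyclic}(\nabla_{qu}\omega_I)(qv,qw)
 =-2\sum_{\rm cyclic}(\nabla_{u+Ku}\omega_J)(v,w)\\
&=-2\,d\omega_J(u,v,w)+2\,d\omega_J(Ku,Kv,Kw)=0.
\end{align*}
So the $(3,0)$-part of $d\omega_I$ on $(M,J)$ is zero. The
$(0,3)$-part is its conjugate.
\Endproof

\subsection{$SL(n,\HH)$-manifolds and the volume form of $(M,J)$}

We call $M$ an {\bf $SL(n,\HH)$-manifold} when the holonomy of $\nabla$
lies in $SL(n,\HH)$, that is, when there is a non-zero parallel form
$\Phi_I$ of type $(2n,0)$ on $(M,I)$. The next lemma is the
hyperk\"ahler rotation without a metric; the form $\Phi$ is the one
used in \cite{GV}.

\begin{lemma}\label{lem_Phi}
An $SL(n,\HH)$-manifold carries a closed form $\Phi$ of type $(2n,0)$
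on $(M,J)$ which restricts to a real volume form on every $I$-invariant
subspace $W\subset T_mM$ with $W\oplus JW=T_mM$.
\end{lemma}

\Proof
The parallel $(2n,0)$-forms on $(M,J)$ make up a complex line, spanned
by $(q^{-1})^*\Phi_I$. They are closed, as $\nabla$ has no torsion.
Since $IJ=-JI$, the map $\alpha\mapsto\overline{I^*\alpha}$ is an
antilinear involution of this line. Let $\Phi\ne0$ be a fixed point.
A real basis of $W$ is a complex basis of $(T_mM,J)$, so
$\Phi|_W\neq0$. Moreover,
$\overline\Phi|_W=(I^*\Phi)|_W=\det(I|_W)\,\Phi|_W=\Phi|_W$.
\Endproof

\section{Holomorphic Lagrangian fibrations}

\subsection{The K\"ahler metric on the base}

\begin{definition}[\cite{GV}, \cite{SV}]
Let $M$ be an $SL(n,\HH)$-manifold, and let $\mathcal Y$ be the
derivation of its exterior algebra which equals $J$ on
$\Lambda^{1,0}_IM$ and zero on $\Lambda^{0,1}_IM$. The
{\bf holomorphic Lagrangian calibration} $\Psi$ is a suitable constant
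multiple of $\mathcal Y^n\Phi_I$. A {\bf smooth holomorphic Lagrangian
fibration} is a surjective holomorphic submersion
$\phi\colon(M,I)\to X$ with fibers calibrated by $\Psi$.
\end{definition}

Let $V=\ker d\phi$. The only consequence of the Lagrangian condition
that we use is
\begin{equation}\label{eq_split}
TM=V\oplus JV.
\end{equation}
It can be read off from the definition. Indeed, $\Psi$ restricts to a
volume form on $V$. For a basis $e_1,\dots,e_n$ of $V^{1,0}_I$ at a
point, the Leibniz rule therefore gives
\[
0\ne(\mathcal Y^n\Phi_I)(e_1,\dots,e_n,\bar e_1,\dots,\bar e_n)
=\pm\, n!\,\Phi_I(e_1,\dots,e_n,J\bar e_1,\dots,J\bar e_n),
\]
so the vectors $e_j,J\bar e_j$ form a basis of $T^{1,0}_IM$.

Recall also {\bf integration along fibers} (\cite[Chapter VII]{GHV}).
For a proper submersion $\phi$ with smoothly oriented $2n$-dimensional
fibers $F_x$ and a $(2n+2)$-form $\Theta$, the formula
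\begin{equation}\label{eq_push}
(\phi_*\Theta)(\xi,\zeta)
=\int_{F_x}\Theta(\xi',\zeta',\cdot,\dots,\cdot),
\qquad \xi,\zeta\in T_xX,
\end{equation}
defines a smooth $2$-form, which is closed if $\Theta$ is. Here
$\xi',\zeta'$ are any lifts of $\xi,\zeta$ to sections of
$TM\otimes{\mathbb C}$ along $F_x$. Their choice is irrelevant, because
$\Theta$ vanishes when $2n+1$ of its arguments are vertical.

\begin{theorem}[Soldatenkov--Verbitsky]\label{thm_main}
Suppose that a compact $SL(n,\HH)$-manifold $M$ has an HKT metric.
Then the base $X$ of any smooth holomorphic Lagrangian fibration
$\phi\colon(M,I)\to X$ is K\"ahler.
\end{theorem}

\Proof
Let $g$ be any HKT metric. By \eqref{eq_split} and Lemma \ref{lem_Phi},
$\Phi$ restricts to a real volume form on each fiber; orient the fibers
by it. For $\xi\in T_xX$, let $\tilde\xi$ be its unique lift to $JV$
along $F_x$, and put
\begin{equation}\label{eq_eta}
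\eta(\xi,\zeta)=\int_{F_x}\omega_I(\tilde\xi,\tilde\zeta)\,\Phi .
\end{equation}
The map $\xi\mapsto\tilde\xi$ commutes with $I$, since $\phi$ is
holomorphic and $JV$ is $I$-invariant. Hence $\eta$ is a smooth real
$(1,1)$-form, and
$\eta(\xi,I\xi)=\int_{F_x}g(\tilde\xi,\tilde\xi)\,\Phi>0$ for
$\xi\neq0$.

It remains to show that $d\eta=0$. From here on, types refer to $J$.
The form $\Phi$ is closed of type $(2n,0)$, and $d\omega_I$ has no
$(0,3)$-part by Lemma \ref{lem_HKT}. Therefore
\[
d(\omega_I\wedge\Phi)=d\omega_I\wedge\Phi=0.
\]
We compute $\phi_*(\omega_I\wedge\Phi)$ from \eqref{eq_push}, taking
\[
\xi'=\tilde\xi+\ii J\tilde\xi,\qquad
\zeta'=\tilde\zeta+\ii J\tilde\zeta .
\]
These are lifts of $\xi$ and $\zeta$, because $J\tilde\xi$ and
$J\tilde\zeta$ are vertical. They have type $(0,1)$, so their
contractions with $\Phi$ vanish, and
\[
\phi_*(\omega_I\wedge\Phi)(\xi,\zeta)
=\int_{F_x}\omega_I(\xi',\zeta')\,\Phi .
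\]
Now $\Phi|_{F_x}$ is real, and
\[
\Re\omega_I(\xi',\zeta')
=\omega_I(\tilde\xi,\tilde\zeta)-\omega_I(J\tilde\xi,J\tilde\zeta)
=2\,\omega_I(\tilde\xi,\tilde\zeta).
\]
Thus $2\eta=\Re\phi_*(\omega_I\wedge\Phi)$ is closed.
\Endproof

\subsection{Remarks and an example}

\begin{remark}
The fibers were not assumed to be Lagrangian for the form $\Omega_I$
of the HKT metric, so $V$ and $JV$ need not be $g$-orthogonal.
Compactness of $M$ served only to make $\phi$ proper.
\end{remark}

\begin{remark}\label{rem_same}
Integration along the fibers of $\phi$ lowers the type with respect to
$I$ by $(n,n)$, and the $(n,n)$-part of $\Re\Phi$ is proportional to
$\Psi$ (\cite{GV}). Taking $(1,1)$-parts in
$2\eta=\phi_*(\omega_I\wedge\Re\Phi)$, we see that \eqref{eq_eta} is,
up to a constant factor, an explicit formula for the K\"ahler form
$\phi_*(\omega_I\wedge\Psi)$ of \cite{SV}.
\end{remark}

\begin{example}
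The non-HKT manifolds of \cite{SV} are the {\bf quaternionic doubles}
$M=TX/\Lambda$, where $X$ is a non-K\"ahler complex affine manifold and
$\Lambda\subset TX$ is a parallel family of lattices. In this case $JV$
is the horizontal distribution of the flat connection, and $\Phi$ gives
a Haar measure on each torus $T_xX/\Lambda_x$. Formula \eqref{eq_eta}
averages the horizontal part of a metric over these tori, much as
metrics on nilmanifolds are averaged in \cite{FG}.
\end{example}

\end{document}
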